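# The star-triangle relation and hypergeometric sum/integrals for spherical space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the lens hyperbolic beta sum/integral of Gahramanov and Kels from $S^3/\mathbb Z_r$ to $S^3/G$, for every finite group $G\subset U(2)$ acting freely on $S^3$. More generally, we prove the elliptic and hyperbolic $A_n\leftrightarrow A_m$ transformations for all such $G$, all ranks, and arbitrary flavour holonomies. For gauge theory, these are the index and partition function identities of $SU(N)$ Seiberg duality. For statistical mechanics, each $G$ gives an elliptic and a hyperbolic solution of the star-triangle relation. When $G$ is non-abelian, the sums include terms from non-abelian flat connections.

## 1. Introduction

Spiridonov's elliptic beta integral [2] can be read as an equality of indices of Seiberg dual theories on $S^3\times S^1$ [4], and also as a star-triangle relation [5]. Rains extended it to transformations of arbitrary rank [3]. Replacing $S^3$ by a lens space [6] adds a sum over holonomies. Kels proved the resulting elliptic identity for $\mathbb Z_r\subset SU(2)$ [7] (see also [8]). Gahramanov and Kels [1] obtained its hyperbolic limit and the associated lattice model.

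These identities have since been extended in three directions.

- For $\mathbb Z_r\subset SU(2)$, Kels and Yamazaki proved elliptic transformations of all ranks, of types $A$ and $BC$ [9], and recently for orthogonal groups [10].
- For all lens spaces, Sarkissian and Spiridonov proved the univariate hyperbolic beta integral [11], using Dimofte's quantum dilogarithm [12].
- For $\mathbb Z_r$ acting by scalars, Çetin, Gahramanov and Sağlam proved the univariate elliptic beta integral [13].

An index for general lens spaces was proposed in [14]. Three-dimensional dualities on Seifert manifolds were tested in [15], using sums over Bethe vacua.

This paper proves the type $A$ transformation for every spherical space form $S^3/G$, in all ranks, at both the elliptic and hyperbolic levels (Theorems 1 and 2). Up to conventions, it contains the beta integrals of [1, 7, 11, 13] and the $A_n$ transformations of [3, 9]. To the best of my knowledge, the elliptic identity is new for the remaining lens spaces even in rank one, and both sum/integral identities are new for non-abelian $G$. Theorem 3 gives the corresponding star-triangle relations.

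The determinant method of [3, 9] requires the vector multiplet to factor into two products of theta functions. This fails for non-abelian $G$, where the vector multiplet has poles. We instead expand both sides in residues and compare them by a wall-crossing identity. The idea that such dualities are wall-crossing formulas for residue series appears in [16, 17]. The Lie algebra of residues used here is that of lattice vertex operators [18], which was applied to wall-crossing in [19]. The factorisation in Appendix B is modelled on reflection functors [20] and Harder–Narasimhan factorisations [21]. What is needed from these ideas is proved directly.

Section 2 defines the special functions, Section 3 states the transformations, and Section 4 gives the star-triangle relations. The proofs are in Appendices A–D.

## 2. Gamma functions and sum/integrals for $S^3/G$

### 2.1 The gamma function

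Let $G\subset U(2)$ be a finite group acting freely on $S^3$. If $G$ is abelian, it is cyclic and we take it diagonal. Fix $0<|p|,|q|<1$, with $p=q$ if $G$ is non-abelian, so that $\mathrm{diag}(p,q)$ commutes with $G$.

For a representation $\rho$ of $G$ and $x\in\mathbb C^*$, let $\rho[x]$ be the representation of $G\times\mathbb Z$ in which $1\in\mathbb Z$ acts as $x$. A *virtual representation* is a finite sum $B=\sum\pm\rho[x]$ with $\rho$ irreducible. The numbers $x$ are its *eigenvalues*, and $B[y]$ is obtained by multiplying them all by $y$. Products are tensor products, $B^*$ is the dual, and $B^G$ is the signed list of eigenvalues of the $G$-invariant part.

Let $V=\mathbb C^2$, with $1\in\mathbb Z$ acting as $\mathrm{diag}(p,q)$. Put
$$K=\det V,\qquad C=1-V+K,$$
and define
$$\gamma(B)=\prod_{n\ge0}\frac{\prod_{y\in(KB^*\,\mathrm{Sym}^nV)^G}(1-y)}{\prod_{y\in(B\,\mathrm{Sym}^nV)^G}(1-y)}.\tag{2.1}$$
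Thus $\gamma(B+B')=\gamma(B)\gamma(B')$. Let $\gamma^\flat(B)$ be the leading Laurent coefficient of $\gamma(B[e^{-u}])$ at $u=0$. It equals $\gamma(B)$ when no factor vanishes.

For trivial $G$, $\gamma(1[x])$ is the elliptic gamma function $\Gamma(x;p,q)$. If $G$ is generated by $\mathrm{diag}(e^{2\pi i/r},e^{2\pi ik/r})$ and $\psi_m$ is its $m$-th character, then
$$\gamma(\psi_m[x])=\prod_{\substack{0\le i,j<r\\ m+i+kj\equiv0\ (r)}}\Gamma(xp^iq^j;p^r,q^r).$$

### 2.2 Normalisation

Choose logarithms of $p$, $q$ and of all eigenvalues, and add them under products. Take $\log p=\log q$ if $G$ is non-abelian. Put $\lambda(B)=\sum\pm\dim\rho\,\log x$, and define $\eta$ and $\phi$ by
$$\frac1{|G|}\sum_{g\ne1}\frac{\sum\pm\operatorname{tr}\rho(g)\,x^\epsilon}{\det\big(1-g\,\mathrm{diag}(p^\epsilon,q^\epsilon)\big)}=\eta(B)+\epsilon\,\phi(B)+O(\epsilon^2).\tag{2.2}$$
The number $\eta(B)$ is real and depends only on $B|_G$. The function $\phi$ plays the role of the zero point energy.

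### 2.3 The sum/integral

Let $N\ge1$, and let $Z$ be a character of $G\times\mathbb Z$, with value $Z(1)$ on $1\in\mathbb Z$. Define
$$\int_{N,Z}f(W)\,dW=\sum_{v}\frac1{\prod_\rho v_\rho!}\int f\Big(\sum_\rho\sum_{j=1}^{v_\rho}\rho[z_{\rho,j}]\Big)\,dz.\tag{2.3}$$
The sum is over all $N$-dimensional representations $\sum v_\rho\rho$ of $G$ with determinant $Z|_G$. The measure $dz$ is the Haar probability measure on the coset
$$|z_{\rho,j}|=|Z(1)|^{1/N},\qquad\prod z_{\rho,j}^{\dim\rho}=Z(1).$$
For $Z=1$, the domain consists of the flat $SU(N)$ connections on $S^3/G\times S^1$.

## 3. The sum/integral transformations

### 3.1 The elliptic case

Let $N,N'\ge1$. Let $T$ and $S$ be sums of $\rho[x]$'s with positive coefficients, each of dimension $N+N'$, satisfying the balancing condition
$$\det S=K^{N'}\det T.\tag{3.1}$$
Put $A=T-K^{-1}S$, so that $\dim A=0$ and $\det A=K^N$.

For a virtual $W$ with $\dim W=N$ and $\det W|_G=Z|_G$, write $B=(A-W)^*W$ and define
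$$w(W)=\exp\big\{\phi(B)+\pi i\,\eta(B)+\mu\,\eta(W)-\eta_0\,\lambda(W)\big\}.\tag{3.2}$$
Here $\mu=\lambda(A)-N\log pq+2\pi iN\in2\pi i\mathbb Z$, and $\eta_0$ is a fixed real number congruent to $\eta(A^*)+\eta(W)-\eta(W^*)$ modulo $1$. Appendix A shows that this congruence class is independent of $W$, and that $w$ is a Laurent monomial in the eigenvalues of $W$.

**Theorem 1.** *Put $Z'=Z^{-1}\det T$, $R=|Z(1)|^{1/N}$ and $R'=|Z'(1)|^{1/N'}$. Assume (3.1), and that all eigenvalues $t$ of $T$ and $s$ of $S$ satisfy*
$$|s|<R<|t|<R'<|s/pq|.\tag{3.3}$$
*Then*
$$\int_{N,Z}w(W)\frac{\gamma(T^*W)\,\gamma(W^*S)}{\gamma^\flat(W^*W)}\,dW=\gamma(T^*S)\int_{N',Z'}w(T-W')\frac{\gamma(W'^*T)\,\gamma(KS^*W')}{\gamma^\flat(W'^*W')}\,dW'.\tag{3.4}$$

The inequalities (3.3) say that circles separate the poles on both sides.

In gauge theory language, the left side is the index of $SU(N)$ SQCD with $N+N'$ flavours. The right side contains the mesons, dual quarks and vector multiplet of the $SU(N')$ theory. For $N'=1$ the right side is a single product, and $(N,N')=(2,1)$ is the beta sum/integral.

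### 3.2 The hyperbolic case

Let $\operatorname{Re}\omega_1,\operatorname{Re}\omega_2>0$, with $\omega_1=\omega_2$ if $G$ is non-abelian, and put $\Omega=\omega_1+\omega_2$. Write $p=e^{-\epsilon\omega_1}$ and $q=e^{-\epsilon\omega_2}$. Write every eigenvalue as $e^{-\epsilon u}$, with *exponent* $u$ independent of $\epsilon$. Define
$$H_B(\tau)=\frac1{|G|}\sum_{g\in G}\frac{\sum\pm\operatorname{tr}\rho(g)\,e^{-\tau u}}{\det\big(1-g\,\mathrm{diag}(e^{-\tau\omega_1},e^{-\tau\omega_2})\big)},\qquad c(B)=\operatorname*{Res}_{\tau=0}H_B=\sum\pm\frac{\dim\rho\,(\Omega/2-u)}{|G|\,\omega_1\omega_2}.$$
For exponents with $0<\operatorname{Re}u<\operatorname{Re}\Omega$, set
$$\gamma_h(B)=\exp\int_0^\infty\Big(H_B(\tau)-H_B(-\tau)-\frac{2c(B)}\tau\Big)\frac{d\tau}\tau,\tag{3.5}$$
and continue meromorphically. Let $\gamma_h^\flat(B)$ be the leading Laurent coefficient under a common shift of all the exponents. Put
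$$w_h(W)=\exp\big\{\pi i\,\eta((A-W)^*W)+2\pi iN\eta(W)\big\}.$$

If $Z$ has exponent $\zeta$, define $\int^h_{N,Z}$ as in (2.3), but with exponents $\zeta/N+iy_{\rho,j}$, $y_{\rho,j}\in\mathbb R$, and with measure
$$2\pi\,\delta\Big(\sum\dim\rho\;y_{\rho,j}\Big)\prod\frac{dy_{\rho,j}}{2\pi}.$$

**Theorem 2.** *Suppose the hypotheses of Theorem 1 hold for all $\epsilon>0$. Then (3.4) holds with $\gamma,\gamma^\flat,w,\int$ replaced by $\gamma_h,\gamma_h^\flat,w_h,\int^h$, and both sides converge absolutely.*

For $G=\mathbb Z_r\subset SU(2)$, the function $\gamma_h$ is the lens hyperbolic gamma function of [1], up to a rotation of variables and a phase. The case $(N,N')=(2,1)$ is the main identity of that paper.

### 3.3 Example: the Poincaré sphere

Let $G$ be the binary icosahedral group. Its Molien series give
$$\gamma_\rho(x):=\gamma(\rho[x])=\prod_{e}\Gamma(xp^e;p^{12},p^{20}),$$
with the following exponents.

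| $\rho$ | $e$ |
|---|---|
| $1$ | $0,30$ |
| $2$ | $1,11,19,29$ |
| $2'$ | $7,13,17,23$ |
| $3=\mathrm{Sym}^2\,2$ | $2,10,12,18,20,28$ |
| $3'=\mathrm{Sym}^2\,2'$ | $6,10,14,16,20,24$ |

Take trivial flavour holonomy, $|t_j|<1$ and $t_1\cdots t_6=p^2$. The beta sum/integral becomes
$$\begin{aligned}&\frac1{2\gamma^\flat(1)}\oint_{|z|=1}\frac{\prod_j\gamma_1(t_jz)\gamma_1(t_j/z)}{\gamma_1(z^2)\gamma_1(z^{-2})}\frac{dz}{2\pi iz}\\&\qquad+\frac12\sum_\pm\Bigg(p^2\frac{\prod_j\gamma_2(\pm t_j)}{\gamma_3(1)}+p^4\frac{\prod_j\gamma_{2'}(\pm t_j)}{\gamma_{3'}(1)}\Bigg)=\prod_{i<j}\gamma_1(t_it_j).\end{aligned}$$
The powers $2$ and $4$ come from (3.2). They are the diagonal entries of the inverse $E_8$ Cartan matrix at the nodes $2$ and $2'$.

As a check, take $t_j=p^{1/3}$ and $x=p^{2/3}$, and work modulo $x^8$. The right side is $(1+x)^{15}$, and the integral is $(1+x)^{15}-x^3-21x^7$. The two non-abelian connections contribute $x^3-x^6+21x^7$ and $x^6$, so both are needed.

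## 4. Solutions of the star-triangle relation

A *spin* $\sigma$ is a point of the domain of $\int_{2,1}$, that is, a flat $SU(2)$ connection. Reducible spins have the form $\psi[e^u]+\psi^{-1}[e^{-u}]$, with $\psi$ a character of $G$ and $u$ imaginary. They have a discrete and a continuous component, as in [1]. For non-abelian $G$ there are also finitely many irreducible spins $\rho[\pm1]$.

Appendix D shows that every spin is congruent, modulo multiples of $C$, to some
$$\tilde\sigma=\psi[e^u]+\psi^{-1}[e^{-u}],\qquad u\in\mathbb C.$$
Fix such a representative, with logarithms $\pm u$, taking $\tilde\sigma=\sigma$ when $\sigma$ is reducible.

Spectral parameters are characters $x$ of $G\times\mathbb Z$. Write $\Gamma=e^\phi\gamma$ and $\Gamma^\flat=e^\phi\gamma^\flat$. The number
$$n_x(\sigma,\sigma')=\eta\big(x(\tilde\sigma-2)(\tilde\sigma'-2)\big)$$
is an integer by Lemma A(c). The Boltzmann weights are
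$$\mathcal W_x(\sigma,\sigma')=(-1)^{n_x(\sigma,\sigma')}\,\Gamma(x\tilde\sigma\tilde\sigma'),\qquad\mathcal S(\sigma)=\frac{(-1)^{n_1(\sigma,\sigma)}}{\Gamma^\flat(\tilde\sigma^2-1)}.\tag{4.1}$$
The weight $\mathcal W_x$ is symmetric in the two spins and satisfies $\mathcal W_x\mathcal W_{K/x}=1$.

**Theorem 3.** *Let $(x_1x_2x_3)^2=K$, with $2\sum\log x_i(1)=\log pq$ and $|x_i(1)|<1$. For all spins $\sigma_1,\sigma_2,\sigma_3$,*
$$\int_{2,1}\mathcal S(\sigma)\prod_{i=1}^3\mathcal W_{x_i}(\sigma_i,\sigma)\,d\sigma=\mathcal R\prod_{i<j}\mathcal W_{x_ix_j}(\sigma_i,\sigma_j),\tag{4.2}$$
*where $\mathcal R=\pm\prod_i\Gamma(x_i^2)$ is independent of the spins. The same relation holds with $\gamma_h$ and $\int^h$ in place of $\Gamma$ and $\int$. In that case the irreducible spins are the $\rho[1]$.*

Such parameters exist for every $G$. Indeed, the first Chern class of $K|_G$ reduces modulo $2$ to $w_2(S^3/G)=0$, so $K$ is a square. With $\kappa=x_1x_2x_3$, crossing is the map $x\mapsto\kappa/x$, and (4.2) has the usual star-triangle form.

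## 5. Conclusion

The hyperbolic beta sum/integral and star-triangle relation of [1] extend to all spherical space forms, as do their elliptic versions and the type $A$ transformations of all ranks.

The symplectic and orthogonal transformations of higher rank are not proved here. The residue series in Appendix B converge because of a Gaussian factor in $\det W$, which has no counterpart for those groups. We have also not determined when the weights (4.1) are positive.

## Appendix A. Properties of $\gamma$ and $w$

For $W$ as in (3.2), define
$$\Delta(W)=w(W)\,\gamma^\flat\big((A-W)^*W\big).$$

**Lemma A.**

(a) $\gamma(B)\gamma(KB^*)=1$, and $\gamma^\flat(CB)=\prod_{y\in B^G}(-1/y)$.

(b) $\eta(KB^*)=\eta(B)$ and $\phi(KB^*)=-\phi(B)$. Moreover,
$$\eta(CB)=\dim B^G-\frac{\dim B}{|G|},\qquad\phi(CB)=\lambda(B^G)-\frac{\lambda(B)}{|G|}.$$

(c) If $\dim D=\dim D'=0$ and $\det D|_G=1$, then $\eta(DD')\in\mathbb Z$.

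(d) The class of $\eta_0$ modulo $1$ is independent of $W$, and $w$ is a Laurent monomial in the eigenvalues of $W$.

(e) $\Delta(W+CY)=\Delta(W)$ for every virtual $Y$.

*Proof.* (a) The first formula is immediate. Since $C\sum_n\mathrm{Sym}^nV=1$ and $KC^*=C$, the product for $\gamma(CB)$ telescopes to $\prod_{y\in B^G}(1-1/y)/(1-y)$.

(b) For the first two formulas, substitute $(g,\epsilon)\to(g^{-1},-\epsilon)$ in (2.2). For the others, note that $C$ cancels the denominator of (2.2).

(c) The kernel of the map from the representation ring $R(G)$ to $K^0(S^3/G)$ is the ideal generated by $C|_G$ [22, §2.7]. On a three-manifold, a virtual bundle of rank zero with trivial determinant is zero. Hence $D=CY$ on $G$ for some $Y$, and (b) gives $\eta(DD')=\dim(YD')^G$.

(d) We have $\eta(W)-\eta(W^*)=\eta((1-K)W)$, so the first claim follows from (c). Put $D=A^*-(1-K)W^*$. It has dimension zero and trivial determinant on $G$, and $\eta(D)\equiv\eta_0$ modulo $1$. For a summand $\pm\rho[z]$ of $W$, the coefficient of $\pm\log z$ in (3.2) is
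$$\eta(\rho D)-\eta_0\dim\rho=\eta\big((\rho-\dim\rho)D\big)+\big(\eta(D)-\eta_0\big)\dim\rho\in\mathbb Z.$$

(e) Under $W\to W+CY$, the class $B=(A-W)^*W$ changes by $CU$, where
$$U=(A-W)^*Y-K^{-1}Y^*(W+CY).$$
One has $\dim U=-2N\dim Y$ and $\lambda(U)=-(\lambda(A)-N\log pq)\dim Y$. By (a) and (b), the product $e^{\phi(B)+\pi i\eta(B)}\gamma^\flat(B)$ is multiplied by
$$e^{-(\lambda(U)+\pi i\dim U)/|G|}=e^{\mu\dim Y/|G|}.$$
The factor $e^{\mu\eta(W)}$ is multiplied by the inverse of this, and $\lambda(W)$ is unchanged. ∎

By (a), the integrand on the left of (3.4) is $\Delta(W)$. The integrand on the right, including $\gamma(T^*S)$, is $\Delta(T-W')$.

## Appendix B. Proof of the elliptic transformation

### B.1 Reductions

In the logarithms of the parameters, (3.1) and (3.3) define convex domains in affine subspaces. Both sides of (3.4) are holomorphic there, so it suffices to treat real $p,q\in(0,1)$. By continuity we may assume
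$$p=h^a,\qquad q=h^b,\qquad0<h<1,\qquad\gcd(a,b)=1,$$
where $a=b=1$ if $G$ is non-abelian, and $a\ne b$ otherwise. Again by continuity, we may assume $T=\sum_iP_i[t_i]$, with $P_i$ irreducible and the cosets $t_ih^{\mathbb Z}$ distinct.

Both sides are continuous in $Z(1)$ on the circle of radius $R^N$, so it suffices to compare Fourier coefficients. Fix $k\in\mathbb Z$ and replace $\Delta(W)$ by $e^{k\lambda(W)}\Delta(W)$. Set $\Delta(W)=0$ unless $\dim W=N$ and $\det W|_G=Z|_G$. Lemma A(e) still holds. We must prove $\mathcal I=\mathcal I'$, where
$$\mathcal I=\sum_v\frac1{\prod v_\rho!}\oint_{|z|=R}\Delta(W)\prod\frac{dz}{2\pi iz},\qquad\mathcal I'=\sum_v\frac1{\prod v_\rho!}\oint_{|z|=R'}\Delta(T-W')\prod\frac{dz}{2\pi iz}.$$
The eigenvalues are now independent, and $R,R'$ may be perturbed.

### B.2 The lattice

Put $L=a+b$. Call $\rho_j=\rho[h^{-j}]$, with $\rho$ irreducible, an *irreducible of level $j$*. Let $\Lambda$ be the integer span of the $\rho_j$, modulo multiples of $C$. By Lemma A(e), $\Delta$ may be evaluated on sums of terms $\xi[z]$ with $\xi\in\Lambda$.

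Both $\dim$ and the degree $\deg\rho_j=j\dim\rho$ are well defined on $\Lambda$. Let $\mathrm{sh}$ be the shift $\rho_j\mapsto\rho_{j+1}$.

Let $\langle\xi,\zeta\rangle$ be the order of the pole of $\gamma(\xi^*\zeta[e^{-u}])$ at $u=0$, and put $(\xi,\zeta)=\langle\xi,\zeta\rangle+\langle\zeta,\xi\rangle$. These forms are well defined on $\Lambda$ by Lemma A(a). For irreducibles $P,P'$ of levels $j,j'$, formula (2.1) gives
$$\langle P,P'\rangle\ge0\ \text{ if }j<j'+L,\qquad\langle P,P'\rangle\le0\ \text{ if }j>j',\qquad\langle P,P'\rangle=\delta_{PP'}\ \text{ if }j=j'.\tag{B.1}$$

*Window $m$* is the set of irreducibles of levels $m,\dots,m+L-1$. It is a basis of $\Lambda$, because the extreme terms $1$ and $K$ of $C$ are invertible.

Let $\nu(P',P)$ be the multiplicity of $P'$ in $VP$. It is nonzero only if $P'$ has lower level than $P$. For $P$ in the window, put
$$\alpha_P=P-\sum_{P'\text{ in the window}}\nu(P',P)\,P'.$$
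From $C\sum\mathrm{Sym}^nV=1$ we obtain, for $P,P'$ in the window,
$$\langle P',\alpha_P\rangle=\delta_{PP'},\qquad\langle\alpha_P,\alpha_{P'}\rangle=\delta_{PP'}-\nu(P',P).\tag{B.2}$$
Let $\mathcal C_m$ be the cone generated by the $\alpha_P$. Equivalently, it is the set of $\xi$ with $\langle P,\xi\rangle\ge0$ for all $P$ in window $m$. By (B.1), $\rho_j\in\mathcal C_m$ for $j\ge m$, and $-\rho_j\in\mathcal C_m$ for $j<m$.

We need two further facts.

*First, $\nu\le1$.* For abelian $G$ this holds because $a\ne b$. In general, suppose that $V\rho$ contains $\rho'$ twice, as representations of $G$. Then $V^*\rho'$ contains $\rho$ twice, and comparing dimensions gives $V\rho=2\rho'$ and $V\rho'=2K\rho$. So all constituents of all $V^n\rho$ have the same dimension. Since $V$ is faithful, every irreducible occurs among them. This forces $G$ to be abelian.

*Second, for a constant $c_0$,*
$$\sum_{j=m}^{m+ab-1}\sum_\rho\dim\rho\,\langle\rho_j,\xi\rangle=\deg\xi-(m+c_0)\dim\xi.\tag{B.3}$$
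Indeed, the inner sum for $\xi=\rho'_l$ is $\dim\rho'\,f(l-j)$. Here $f(i)$ is the number of nonnegative solutions of $ax+by=i$, minus the number for $ax+by=-i-L$. This function satisfies $f(i+ab)=f(i)+1$, which gives (B.3).

It follows that a class of positive dimension lies in $\mathcal C_0\cap\dots\cap\mathcal C_m$ for only finitely many $m\geq 0$. The same holds for a class of negative dimension and $\mathcal C_{-m}\cap\dots\cap\mathcal C_0$. Also, the nonzero classes of dimension zero that lie in every cone have positive degree, and there are finitely many of each degree.

### B.3 A Lie algebra of contour integrals

Suppose that the parts of $W_0$ and $A$ with eigenvalues in $z_0h^{\mathbb Z}$ are $\zeta[z_0]$ and $A_0[z_0]$. The singular factors of $\Delta$ are $\gamma((A-W_0)^*\xi[z])$ and $1/\gamma(\xi[z]^*W_0)$. Hence
$$\Delta\big(W_0+\xi[z_0e^{-u}]\big)=(-1)^{\langle\xi,\zeta\rangle}\,u^{(\xi,\zeta)-\langle A_0,\xi\rangle}\,\Delta\big(W_0+\xi[z_0]\big)\,(1+O(u)).\tag{B.4}$$

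Let $\mathfrak g$ be the $\Lambda$-graded Lie algebra with generators $e_\xi$, for $\langle\xi,\xi\rangle=1$, and relations
$$[e_\xi,e_\zeta]=0\ \text{ if }(\xi,\zeta)\ge0,\qquad[e_\xi,e_\zeta]=(-1)^{\langle\xi,\zeta\rangle}e_{\xi+\zeta}\ \text{ if }(\xi,\zeta)=-1.\tag{B.5}$$
Put $E_j=\sum_\rho e_{\rho_j}$ and $E_j^-=\sum_\rho e_{-\rho_j}$. The terms within each sum commute.

To *insert* a word $e_{\xi_1}\cdots e_{\xi_n}$ means to add $\sum\xi_j[z_j]$ to the argument of $\Delta$ and integrate. The contours are nested anticlockwise curves, with the leftmost letter outermost, and the measure is $\prod(-dz_j/2\pi iz_j)$. We use two kinds of contours.

- *Large* circles are centred at $0$ and have nearly equal radii.
- *Small* circles surround a point $z_0$. On them the integral is a residue in $u$, where $z=z_0e^{-u}$.

Insertions have two properties.

**(i)** They respect (B.5). Exchanging two adjacent contours crosses only the possible pole at $z_j=z_{j+1}$, and its residue is given by (B.4). So elements of the enveloping algebra $U(\mathfrak g)$ can be inserted.

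**(ii)** Enlarge a family of large circles past a singular point $z_0$. Working from the innermost contour outwards, replace each enlarged circle by the old circle plus a small circle about $z_0$. Take the new small circles outside any that are already present for the same coset. Each letter then becomes $e_\xi^{\rm large}+e_\xi^{\rm small}$, which is the coproduct of $U(\mathfrak g)$. Thus a Lie element $\ell$ becomes $\ell^{\rm large}+\ell^{\rm small}$, and $e^\ell$ becomes $(e^\ell)^{\rm large}(e^\ell)^{\rm small}$. An insertion at $t_ih^{-j}$ is the same as the insertion of its image under $\mathrm{sh}^j$ at $t_i$.

For $y_i\in U(\mathfrak g)$, let $I(\bigotimes_iy_i)$ be the result of inserting each $y_i$ on small circles about $t_i$. Let $I_d$ be the part of total degree $d$.

Write $y\equiv y'$ at $t_i$ if $I$ does not distinguish $y$ from $y'$ in the $i$-th factor, whatever letters are added on their left and whatever the other factors are.

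By (3.3), the part of $A$ at $t_i$ is $P_i$, of level $0$, minus some irreducibles of levels $1,\dots,L-1$. Applying (B.4) to the innermost variables gives the following relations at $t_i$. Here $P=P_i$, and $P'\ne P$ has level $0$:
$$e_{P'}\equiv e_{-P'}\equiv e_{-P}\equiv e_P^2\equiv e_{-P'}e_P\equiv0,\qquad e_{-P}e_P\equiv-1.$$
Also $e_{\alpha_Q}\equiv0$ for every $Q\ne P$ in window $0$. Finally, an innermost letter $e_P$ simply adds $P[t_i]$ to the argument of $\Delta$.

For window $m$, define
$$X_m=\prod_Q\exp(e_{\alpha_Q}),$$
with levels increasing from left to right. Factors of equal level commute. The relations above give, at $t_i$,
$$X_0\equiv1+e_{P_i}\equiv e^{-E_0^-}e_{P_i}.\tag{B.6}$$

### B.4 Residue series

Define
$$g_+=\cdots e^{E_2}e^{E_1}e^{E_0},\qquad g_-=e^{E^-_{-1}}e^{E^-_{-2}}\cdots.$$

**Lemma B.1.** *The following series converge, and each of their terms is a finite sum:*
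$$\mathcal I=\sum_dI_d\Big(\bigotimes_ig_+\Big),\qquad\mathcal I'=\sum_dI_d\Big(\bigotimes_ig_-^{-1}X_0\Big).$$

*Proof.* The integral $\mathcal I$ is the insertion of $e^{-E_0}$ on $|z|=R$. Enlarge this circle. It meets poles only at the points $t_ih^{-j}$ with $j\ge0$. By (ii), passing such a point multiplies the $i$-th factor on the left by $e^{E_j}$.

The integral $\mathcal I'$ is the insertion of $e^{-E_0^-}$ on $|z|=R'$, together with $e_{P_i}$ at each $t_i$. Shrink this circle. It meets poles only at $t_ih^{-j}$ with $j\le0$, and each multiplies the $i$-th factor on the left by $e^{-E_j^-}$. By (B.6), the resulting factor is equivalent to $g_-^{-1}X_0$.

The total dimension is $N$, so the number of variables is bounded and each degree receives finitely many terms. It remains to bound these terms and the remainders.

By Molien's formula, the multiplicity of $h^j$ in $\sum_n(\rho\,\mathrm{Sym}^nV)^G$ is
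$$\frac{\dim\rho\,(j+L/2)}{|G|\,ab}$$
plus a linear combination of $\omega^j$ and $j\omega^j$, for roots of unity $\omega\ne1$. Here freeness of the action ensures that only $g=1$ contributes to the pole of the Molien series at $h=1$. For $y$ bounded away from $1$,
$$\log|1-y|=\max(0,\log|y|)+O\big(\min(|y|,|y|^{-1})\big).$$
Summing over the factors of (2.1) gives
$$\log|\gamma(\rho[x])|=-\frac{\dim\rho\,\big(\log|x|-\tfrac12\log pq\big)^3}{6|G|\log p\log q}+O\big(1+\big|\log|x|\big|\big),\tag{B.7}$$
provided $x$ stays a fixed multiplicative distance from $h^{\mathbb Z}$. The computation is direct for large $|x|$, and the case of small $|x|$ follows by reflection.

Sum (B.7) over $(A-W)^*W$, using $\dim A=0$, $\operatorname{Re}\lambda(A)=N\log pq$ and $\dim W=N$. The cubic terms cancel, and the quadratic terms form a square. Since $w$ is a monomial, we obtain
$$\log|\Delta(W)|\le\frac{\log pq}{2|G|\log p\log q}\big(\operatorname{Re}\lambda(W)\big)^2+O\Big(1+\sum_j\big|\log|z_j|\big|\Big),\tag{B.8}$$
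where the $z_j$ are the eigenvalues of $W$. The leading coefficient is negative.

The bound (B.8) applies uniformly on our contours. Take the small circles to have fixed distinct radii, and the large circle to have radius $Rh^{-m}$ or $R'h^m$, with $R,R'$ generic. Two variables on the large circle can approach each other, but their mutual factor is bounded there.

In each expansion all moving eigenvalues move in one direction. Hence $\sum|\log|z_j||=O(1+|\operatorname{Re}\lambda(W)|)$. The terms of degree $d$ are therefore $O(e^{-cd^2})$ and the remainders after $m$ steps are $O(e^{-cm^2})$, for some $c>0$. Their number grows only polynomially, which proves the lemma. ∎

### B.5 Factorisation

**Lemma B.2.** *One has $X_0=g_-\exp\big(\sum_{d\ge1}\ell_d\big)\,g_+$. Here $\ell_d\in\mathfrak g$ has dimension $0$ and degree $d$, and $\mathrm{sh}(\ell_d)=\ell_d$. For every $m$, the element $\ell_d$ is a Lie polynomial in the $e_\xi$ with $\xi\in\mathcal C_m$.*

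*Proof.* The $e_\xi$ with $\xi\in\mathcal C_m$ generate a Lie algebra whose graded completion is pro-nilpotent. It is the direct sum of its subalgebras of negative, zero and positive dimension. So there is a unique factorisation
$$X_m=g_-^{(m)}g_0^{(m)}g_+^{(m)}$$
into elements of the three corresponding groups.

We compare windows $0$ and $1$. Let $P$ have level between $1$ and $L-1$, and let $\mathcal N(P)$ be the set of level $0$ irreducibles $O$ with $\nu(O,P)=1$. Write $\alpha_P$ and $\alpha'_P$ for the dual basis elements of windows $0$ and $1$. Then
$$\alpha'_P=\alpha_P+\sum_{O\in\mathcal N(P)}O.$$
The remaining dual basis elements are $O$ for window $0$ and $-O$ for window $1$, where $O$ runs over level $0$. Hence
$$X_0=e^{E_0}X',\qquad X_1=X''e^{E_0^-},$$
where $X'$ and $X''$ are the ordered products of the $\exp e_{\alpha_P}$ and the $\exp e_{\alpha'_P}$.

For $J\subset\mathcal N(P)$, put $\xi_J=\alpha_P+\sum_{O\in J}O$. By (B.2) and (B.5),

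- $[e_O,e_{\xi_J}]=e_{\xi_J+O}$ for $O\in\mathcal N(P)\setminus J$;
- $[e_{-O},e_{\xi_J}]=-e_{\xi_J-O}$ for $O\in J$;
- all other brackets of $e_{\pm O}$ with $e_{\xi_J}$ vanish.

Therefore
$$e^{E_0}e_{\alpha_P}e^{-E_0}=\sum_Je_{\xi_J}=e^{-E_0^-}e_{\alpha'_P}e^{E_0^-}.$$
Let $Y$ be the ordered product over $P$ of $\exp\sum_Je_{\xi_J}$. We have shown that
$$X_0=Ye^{E_0},\qquad X_1=e^{E_0^-}Y.$$

All the $\xi_J$ lie in $\mathcal C_0\cap\mathcal C_1$, so $Y$ has a factorisation that is valid in both completions. Comparing factors and shifting gives, for all $m$,
$$g_+^{(m)}=g_+^{(m+1)}e^{E_m},\qquad g_-^{(m+1)}=e^{E_m^-}g_-^{(m)},\qquad g_0^{(m+1)}=g_0^{(m)}.$$

By induction on $m\ge0$, the element $g_+^{(m)}$ involves only classes in $\mathcal C_0\cap\dots\cap\mathcal C_m$. Its nonconstant terms have positive dimension, so (B.3) shows that it tends to $1$ class by class. Hence $g_+^{(0)}=g_+$. In the same way $g_-^{(-m)}\to1$, and so $g_-^{(0)}=g_-$.

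Finally, $g_0^{(m)}$ is independent of $m$, while $g_0^{(m+1)}=\mathrm{sh}(g_0^{(m)})$. So its logarithm is shift invariant and lies in every completion. By (B.3), this logarithm has only positive degrees and is finite in each degree. ∎

### B.6 The middle factor acts trivially

Let $\ell_d^{(i)}$ denote left multiplication by $\ell_d$ in the $i$-th factor.

**Lemma B.3.** *For every $y=\bigotimes y_i$, one has $I\big(\sum_i\ell_d^{(i)}y\big)=0$.*

*Proof.* Insert $y$ on small circles, and insert $\ell_d$ on large circles of generic radius $\varrho$. Call the result $J(\varrho)$. Since $\ell_d$ is shift invariant, $J(\varrho/h)=J(\varrho)$.

As the radius increases from $\varrho$ to $\varrho/h$, the circles pass exactly one point of each coset $t_ih^{\mathbb Z}$ or $sh^{\mathbb Z}$. By (ii), each passage changes $J$ by the insertion of $\ell_d$ on small circles there. For the coset of $t_i$, shift invariance shows that this change is $I(\ell_d^{(i)}y)$.

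Consider a coset containing no $t_i$. By (3.3), the part $A_0$ of $A$ in this coset is minus a sum of irreducibles from a single window $m$. Write $\ell_d$ using letters from $\mathcal C_m$. The innermost letter $e_\xi$ of each word then has $\langle A_0,\xi\rangle\le0$. By (B.4) there is no pole, and the change is zero.

The changes sum to $J(\varrho/h)-J(\varrho)=0$. ∎

By Lemma B.2,
$$\bigotimes_ig_-^{-1}X_0=\exp\Big(\sum_{d}\sum_i\ell_d^{(i)}\Big)\bigotimes_ig_+.$$
In each total degree, only finitely many terms have total dimension $N$. By Lemma B.3, all nonconstant terms of the exponential contribute zero. The two series in Lemma B.1 therefore agree term by term. This proves Theorem 1. ∎

## Appendix C. Hyperbolic limit

As in [1, 23], we combine a pointwise limit with a uniform bound.

### C.1 The pointwise limit

For exponents in the strip $0<\operatorname{Re}u<\operatorname{Re}\Omega$, expanding the logarithm of (2.1) gives
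$$\log\gamma(B)=\sum_{n\ge1}\frac{H_B(n\epsilon)-H_B(-n\epsilon)}n.$$
After subtracting $\sum_n2c(B)/(n^2\epsilon)$, this is a Riemann sum for (3.5). Thus
$$e^{-\pi^2c(B)/3\epsilon}\,\gamma(B)\longrightarrow\gamma_h(B)\qquad(\epsilon\to0^+).\tag{C.1}$$

Outside the strip, finitely many factors $1-e^{-\epsilon y}$ have $\operatorname{Re}y\le0$. Replace each by $1-e^{-\epsilon(y+y_0)}$, with $y_0$ large. The same argument then applies, and the ratios of old to new factors tend to $y/(y+y_0)$. So (C.1) holds locally uniformly as a limit of meromorphic functions.

In particular, if $W$ has $n=\sum v_\rho$ distinct irreducible summands, then the limit of $1/\gamma^\flat(W^*W)$ carries an additional factor $\epsilon^{-n}$.

### C.2 The uniform bound

Put $\vartheta(\theta)=\{\theta\}(1-\{\theta\})$, where braces denote the fractional part. Suppose that a function $m(\tau)$ has the following two properties.

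- The function $(m(\tau)-m(-\tau))/\tau-2c/\tau^2$ is $O((1+\tau^2)^{-1})$.
- The function $m(\tau)+m(-\tau)$ has bounded variation on $(0,\infty)$ and tends to $0$ at infinity.

Then, uniformly for real $\theta$,
$$\sum_{n\ge1}\frac{e^{-2\pi in\theta}m(n\epsilon)-e^{2\pi in\theta}m(-n\epsilon)}n=\frac{2\pi^2c}\epsilon\Big(\frac16-\vartheta(\theta)\Big)+O(1).\tag{C.2}$$
For the cosine terms, use $\sum\cos(2\pi n\theta)/n^2=\pi^2(\frac16-\vartheta(\theta))$. For the sine terms, use Abel summation and the uniform boundedness of the partial sums of $\sum\sin(2\pi n\theta)/n$.

Write $W=\sum_{j=1}^n\rho^{(j)}[e^{-\epsilon\zeta/N-2\pi i\theta_j}]$, with $|\theta_j|\le\frac12$ and $d_j=\dim\rho^{(j)}$. Put $c_1=\Omega/(|G|\omega_1\omega_2)$, which has positive real part. We apply (C.2) to the factors of $\Delta(W)$.

- The factor $\gamma(A^*\rho^{(j)}[\cdot])$ has $\theta=\theta_j$ and $c=Nd_jc_1$. The required decay of $m$ follows from (3.3).
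- Each pair $j<l$ contributes $\gamma((K-1)\rho^{(j)*}\rho^{(l)}[\cdot])$, with $\theta=\theta_l-\theta_j$ and $c=-d_jd_lc_1$.
- If $\rho^{(j)}=\rho^{(l)}$, first replace the two factors $1-z^{\pm1}$ of that pair by $1-e^{-\epsilon}z^{\pm1}$. This adds $(1-e^{-|\tau|})\operatorname{sgn}\tau$ to $m$, so that (C.2) applies. It costs a factor of at most $4$ in the upper bound.
- The diagonal factors do not depend on the $\theta_j$ and are covered by (C.1).

The weight $w$ is bounded on the contour. Hence
$$\big|\epsilon^ne^{-\pi^2N^2c_1/6\epsilon}\Delta(W)\big|\le\mathrm{const}\cdot\exp\Big(-\frac{2\pi^2\operatorname{Re}c_1}\epsilon\,\Theta\Big),$$
where
$$\Theta=N\sum_jd_j\vartheta(\theta_j)-\sum_{j<l}d_jd_l\,\vartheta(\theta_j-\theta_l).$$
Since $\vartheta(\theta-\theta')\le\vartheta(\theta)+\vartheta(\theta')$, we have
$$\Theta\ge\sum_jd_j^2\,\vartheta(\theta_j)\ge\tfrac12\sum_j|\theta_j|.$$

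Now put $y_j=2\pi\theta_j/\epsilon$. The normalised integrand is bounded by a constant times $e^{-c'\sum|y_j|}$, for some $c'>0$. The parts of the contour with $\sum d_j\theta_j\ne0$ are exponentially small. On the remaining part $w\to w_h$, and the Haar measure is $(\epsilon^{n-1})$ times the measure of $\int^h$.

By dominated convergence, the left side of (3.4), multiplied by $\epsilon\,e^{-\pi^2N^2c_1/6\epsilon}$, tends to its hyperbolic version.

The integral on the right has the same form, with $(T,S,N)$ replaced by $(K^{-1}S,T,N')$. The exponential prefactors agree, because
$$c(T^*S)+\tfrac12N'^2c_1=\tfrac12N^2c_1.$$
This proves Theorem 2. ∎

## Appendix D. Proof of the star-triangle relation

### D.1 Representatives of irreducible spins

Let $\rho\colon G\to SU(2)$ be irreducible, so that $p=q$. Choose a nonzero homogeneous polynomial map $\mathbb C^2\to\rho$ of least degree $j$ that is equivariant up to a character of $G$. Its two components are coprime, since their greatest common divisor is a semi-invariant and could be divided out.

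The Koszul complex of these components therefore has finite-dimensional cohomology $Y$. Taking its Euler characteristic and multiplying by $C$ gives
$$\psi[p^j]+\psi^{-1}[p^{-j}]-\rho=CY$$
for some character $\psi$. Twisting by $[-1]$ treats $\rho[-1]$. So we may take $u=j\log p$ or $u=j\log p+\pi i$.

### D.2 Reducible outer spins

Suppose first that $\sigma_1,\sigma_2,\sigma_3$ are reducible, and write $\sigma_3=\psi[e^u]+\psi^{-1}[e^{-u}]$. By continuity we may take the $x_i(1)$ generic. Apply Theorem 1 with $(N,N')=(2,1)$, $Z=1$, and
$$T^*=x_1\sigma_1+x_3\psi[e^u],\qquad S=x_2\sigma_2+x_3\psi^{-1}[e^{-u}].$$
The inequalities (3.3) follow from $|x_i(1)|<1$, and $\mu=4\pi i$. Put $Q=T^*+S=\sum x_i\sigma_i$. Congruences below are modulo $2$, and we use Lemma A(b) and (c) throughout.

Let $W=2+D$ have dimension $2$, trivial determinant and $\lambda(W)=0$. Then
$$\eta((A-W)^*W)+4\eta(W)=\mathrm{const}+\eta((A-D)^*D)+2\eta((1-K)D),$$
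and the last term is even. Hence, with a constant independent of $W$,
$$\Delta(W)=\mathrm{const}\cdot(-1)^{\eta((A-D)^*D)}\,\Gamma^\flat((A-W)^*W).\tag{D.1}$$

*The left side.* By Lemma A(e), $\Delta(\sigma)=\Delta(\tilde\sigma)$. For $W=\tilde\sigma$, the last factor of (D.1) is $\Gamma(Q\tilde\sigma)/\Gamma^\flat(\tilde\sigma^2)$. Also $\eta(D^*D)=n_1(\sigma,\sigma)$, and
$$\eta(A^*D)=\eta((T^*-S)D)\equiv\eta((Q-6)D)\equiv\sum_in_{x_i}(\sigma_i,\sigma).$$
This gives the left side of (4.2), divided by $\Gamma^\flat(1)$.

*The right side.* Here $W=T-\det T$, and the last factor of (D.1) is $\Gamma(\bigwedge^2Q)/\Gamma^\flat(1)$, where
$$\textstyle\bigwedge^2Q=\sum_ix_i^2+\sum_{i<j}x_ix_j\sigma_i\sigma_j.$$
For the sign, put $D_1=T^*-\det T^*-2$ and $D_2=S-\det S-2$. Then $D=D_1^*$ and $(A-D)^*=-KD_2^*+2(1-K)$. So the sign exponent is congruent to $\eta(D_1D_2)$.

On $G$ we have $D_i=x_i(\sigma_i-2)+b_i$, where
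$$b_1=2(x_1-1)+x_3\psi(1-x_1^2),\qquad b_2=2(x_2-1)+x_3\psi^{-1}(1-x_2^2).$$
The product of the two first terms contributes $n_{x_1x_2}(\sigma_1,\sigma_2)$. Using $\eta(KB^*)=\eta(B)$ and $K=(x_1x_2x_3)^2$,
$$\eta\big(x_1(\sigma_1-2)b_2\big)\equiv\eta\big(x_1x_3(\psi^{-1}-\psi)(\sigma_1-2)\big)\equiv n_{x_1x_3}(\sigma_1,\sigma_3).$$
The other cross term gives $n_{x_2x_3}(\sigma_2,\sigma_3)$ in the same way.

Finally, replacing $\psi$ by $1$ changes $b_1b_2$ by twice a sum of products of three classes of dimension zero. A product of two such classes has trivial determinant, so the parity of $\eta(b_1b_2)$ is independent of $\psi$. This proves (4.2), with
$$\mathcal R=(-1)^{\eta(b_1b_2)}\prod_i\Gamma(x_i^2).$$

### D.3 Irreducible outer spins

By analytic continuation, it suffices to take $p$ real and the arguments of the $x_i(1)$ generic. For each irreducible $\sigma_i$, start from the reducible spin with the same $\psi$ and with $u=0$ or $\pi i$. Then move $u$ in the real direction by $j\log p$, to reach $\tilde\sigma_i$.

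The right side of (4.2) and the discrete terms on the left remain analytic along this path. In each one-dimensional integral, the moving poles stay on two rays from the origin. One ray carries the outward sequences and the other carries the inward sequences. By genericity, these rays contain no other poles. In particular they avoid the real axis, which contains the poles of $\mathcal S$. So the identity continues analytically, with the unit circle deformed near these rays.

At the end of the path, Lemma A(a) shows that $\gamma(x_i\tilde\sigma_i\sigma)$ is a monomial times $\gamma(x_i\sigma_i\sigma)$. The latter has no poles between the deformed contour and the unit circle, because $|x_i(1)|<1$. The contour can therefore be restored, which proves (4.2) for all spins.

### D.4 The hyperbolic relation

Up to a bounded monomial, the integrand of (4.2) is $\gamma(Q\sigma)/\gamma^\flat(\sigma^2-1)$, where $Q=\sum x_i\sigma_i$. Since $\sigma^*=\sigma$, we have
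$$\gamma(Q\sigma)^2=\gamma\big((Q-KQ^*)\sigma\big).$$
So the bound of Appendix C applies, with $A^*$ replaced by $\frac12(Q-KQ^*)$. In particular, the inner spins $\rho[-1]$ are exponentially suppressed.

As $\epsilon\to0$, the factors $e^\phi$ tend to $1$ on the remaining terms. Both sides carry the same exponential prefactor, since
$$c(Q\sigma)-c(\sigma^2-1)=\tfrac52c_1=c\big(\textstyle\bigwedge^2Q\big).$$
Dominated convergence completes the proof of Theorem 3. ∎
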